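# Horizon mass and spin evolution in precessing, eccentric binary black holes with rapid spins

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of merging black holes with nearly extremal spins resolve the slow change of each horizon's mass and spin. For comparable masses, this change is known through 1.5 post-Newtonian (pN) orders beyond Alvi's formulas when the spins are aligned with the orbital angular momentum, but only at leading order for precessing inspirals. We remove the restriction to aligned spins. First, we derive the rates of change of mass, spin magnitude and area through relative 1.5-pN order (4-pN order in the energy flux). They hold for any mass ratio, any subextremal spins in any directions, and any bound or unbound pN orbit. Second, we obtain the change per radial period, averaged over the direction of periastron, in closed form at any eccentricity. For a circular orbit with the spin in the orbital plane, the previously known mass change vanishes and the new terms give the leading effect. The formulas reproduce the aligned-spin results through relative 1.5-pN order, and the test-mass results for inclined, eccentric orbits through relative 1-pN order.

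## 1. Introduction

A black hole in a binary exchanges energy and angular momentum with the orbit through its horizon. For a spinning hole this exchange enters the gravitational-wave phase at 2.5-pN order, and it can be measured directly in numerical simulations. Lovelace, Boyle, Scheel and Szilágyi [1] evolved an equal-mass binary with aligned spins of magnitude 0.97 and found that the horizon areas and spins closely follow Alvi's leading-order formulas [2]. The comparison was later extended to spins of 0.994 [3].

For aligned spins, Chatziioannou, Poisson and Yunes [4] carried the analytic prediction to relative 1.5-pN order. Saketh, Steinhoff, Vines and Buonanno [5] derived the linear response of a Kerr hole to a general tidal field at that order. Applying it to aligned circular binaries, they removed a disagreement with the test-mass limit [6]. Chiaramello and Gamba [7] then treated all planar orbits.

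Less is known when the spins are tilted. High-order results exist for a test mass [8, 9], and scattering has been treated at leading order in Newton's constant (see [10] and references therein). For comparable-mass inspirals, the best result we know is the leading-order calculation of Álvaro-Díaz and Morras [11], which builds on [12] and agrees with [13].

In this paper, we bring generic binaries to the order previously reached for planar ones. The main results are equations (20) and (21). Two observations lead to them. Both spins enter the effective tidal field through a single imaginary displacement of the separation vector. In addition, the mass flux contains a term cubic in the tidal field, which linear response misses and which we derive for any spin direction.

Sec. 2 derives the horizon response, the balance laws and the tidal field. Sec. 3 gives the mass and spin evolution. Sec. 4 estimates the omitted terms and compares with earlier results, and Sec. 5 concludes. The derivation uses formal pN and black-hole perturbation theory and involves no numerical work.

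## 2. Analytic methods

### 2.1. Conventions

We set $G=c=1$ and write $M=m_1+m_2$, $X=m_1/M$, $X_2=1-X$, $\nu=XX_2$ and $\mathbf a_i=\mathbf S_i/m_i$. We follow hole 1; the results for hole 2 follow by exchanging labels. Its spin is $\mathbf S_1=\chi m_1^2\mathbf s$, with $|\mathbf s|=1$ and $0\le\chi<1$. We abbreviate
$$\sigma=\sqrt{1-\chi^2},\qquad A=1+3\chi^2,\qquad C=\tfrac{15}{4}\chi^2 .$$

Here $m_1$ and $S_1$ are the Kerr parameters the hole would have if the tidal field were slowly removed. Their rates of change determine that of the area $\mathcal A=8\pi m_1^2(1+\sigma)$:
$$d\mathcal A=\frac{8\pi}{\sigma}\left[2(1+\sigma)m_1\,dm_1-\chi\,dS_1\right].\tag{1}$$
Instantaneous fluxes are defined only up to time derivatives of local quantities quadratic in the tidal field. Such terms do not accumulate, and $\simeq$ denotes equality up to them.

The external electric and magnetic tidal fields in the hole's rest frame form the tensor $W_{ab}=\mathcal E_{ab}+i\mathcal B_{ab}$. We choose signs so that $i\partial_tW=\operatorname{curl}W$ in flat space.

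Two juxtaposed vectors denote their symmetric trace-free (STF) product. The rotation generator acts as $D_{\mathbf k}(\mathbf u\mathbf w)=(\mathbf k\times\mathbf u)\mathbf w+\mathbf u(\mathbf k\times\mathbf w)$, and $D=D_{\mathbf s}$. An STF tensor splits as $P=\sum_{\mu=-2}^2P_\mu$ with $DP_\mu=-i\mu P_\mu$. For real $P,Q$ and weights $w_\mu=w_{-\mu}$, we define
$$\begin{aligned}\langle P,Q\rangle_w&=\sum_\mu w_\mu\bar P_\mu\cdot Q_\mu\\&=w_2\,P\cdot Q+2(w_1-w_2)(P\mathbf s)\cdot(Q\mathbf s)+\tfrac12(3w_0-4w_1+w_2)(\mathbf sP\mathbf s)(\mathbf sQ\mathbf s).\end{aligned}\tag{2}$$
The second form can be checked on each $\mu$ separately.

### 2.2. Horizon response

To the order we need, the hole responds to
$$Z_{ab}=W_{ab}-\tfrac23 i\,\mathbf a_1\cdot\nabla W_{ab}.\tag{3}$$
Let $\tau$ be its proper time. A component $Z_\mu\propto e^{-i\omega\tau}$ gives $dS_1/d\tau=\mu F_\mu|Z_\mu|^2$ and $dm_1/d\tau=\omega F_\mu|Z_\mu|^2$, where
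$$F_\mu=\frac{m_1^5}{45}\,k(k^2+\sigma^2)(k^2+4\sigma^2)\left[1+m_1\omega\left(\tfrac23\mu\chi-4B_\mu\right)+O(m_1^2\omega^2)\right].\tag{4}$$
Here $k=2(1+\sigma)m_1\omega-\mu\chi$ and $B_\mu=\operatorname{Im}\psi(3+i\mu\chi/\sigma)$, with $\psi$ the digamma function. The response at this order, including the quadrupole–octupole mixing in (3), was first found in [5]. We derive it here in the form we use.

*Radial solution.* In this subsection $(r,\theta,\varphi)$ are Boyer–Lindquist coordinates of hole 1. Set $a=\chi m_1$, $\zeta=r-m_1$, $d=\sigma m_1$, $\Delta=\zeta^2-d^2$ and $\eta=2m_1\omega$. Write the ingoing $l=2$ radial function of the Weyl scalar $\psi_0$ as
$$R=\Delta^{-2}\exp\left[-i\int\frac{(r^2+a^2)\omega-a\mu}{\Delta}\,dr\right]H(\zeta).$$
The separation constant is $-\frac{10}{3}a\mu\omega+O(\omega^2)$, so the Teukolsky equation [14] becomes
$$\Delta H''-2\left[(1+i\eta)\zeta+i(\eta m_1-a\mu)+i\omega\Delta\right]H'+\left[6i\omega\zeta+3i\eta-4+\tfrac{10}{3}a\mu\omega\right]H=0.\tag{5}$$

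Let $U$ solve the hypergeometric equation $\mathcal LU=0$, where
$$\mathcal L=\Delta\partial_\zeta^2-2\left[(1+i\eta)\zeta+i(\eta m_1-a\mu)\right]\partial_\zeta+(4+i\eta)(-1+i\eta).$$
At $\omega=0$, differentiation gives $\mathcal L(\zeta U)=2\Delta U'-2(\zeta-ia\mu)U$ and $\mathcal L(\Delta U')=4\Delta U'+8\zeta U$. Hence (5) is solved by
$$H=U+\tfrac13i\omega\,(5\zeta U-\Delta U')+O(\omega^2).\tag{6}$$

The solution regular at the horizon is proportional to ${}_2F_1\big(-4-i\eta,\,1-i\eta;\,-1-ik/\sigma;\,(d-\zeta)/2d\big)$. If $U\sim\zeta^{4+i\eta}$ at large $\zeta$, the connection formula gives
$$U(d)=(2d)^{4+i\eta}\,\frac{\Gamma(1-i\eta)\,\Gamma(3-ik/\sigma+i\eta)}{24\,\Gamma(-1-ik/\sigma)}.\tag{7}$$
The correction in (6) is a pure phase at $\zeta=d$. To first order, therefore,
$$|H(d)|^2=\tfrac49m_1^8\,k^2(k^2+\sigma^2)^2(k^2+4\sigma^2)\,(1-4m_1\omega B_\mu).\tag{8}$$

*Amplitude.* First take $m_1=0$ and work to first order in $a$. Then $U=r^4+2ia\mu r^3$, and (6) shows that the $r^0$ term of $R$ equals 1. The mode amplitude is thus the $l=2$ part of the $r^0$ term of $\psi_0$.

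Let $\mathbf m=(\hat{\boldsymbol\theta}+i\hat{\boldsymbol\varphi})/\sqrt2$. In the Kinnersley tetrad, $\psi_0/2$ is, up to sign, $W$ contracted twice with $\mathbf m+(a/r)\,\mathbf s\times\mathbf m$. Its $r^0$ term is
$$W(\mathbf m,\mathbf m)+2a\,\hat r^c\,(\partial_cW)(\mathbf m,\mathbf s\times\mathbf m).$$
We use $\mathbf s\times\mathbf m=i[(\mathbf s\cdot\mathbf m)\hat{\mathbf r}-\cos\theta\,\mathbf m]$. The field equations give
$$\partial_cW_{ab}=W_{abc}+\tfrac13\omega(\epsilon_{cad}W_{db}+\epsilon_{cbd}W_{da}),$$
with $W_{abc}$ STF.

The term proportional to $\omega$ contributes $\frac23a\omega(\frac12\mu-\cos\theta)W(\mathbf m,\mathbf m)$. The mean of $\cos\theta$ in this harmonic is $-\mu/3$, so the $l=2$ part is $\frac59a\mu\omega\,W(\mathbf m,\mathbf m)$.

By rotational covariance, the $l=2$ contribution of $W_{abc}$ is a fixed multiple of $a\,s^cW_{abc}m^am^b$. For $W_{abc}=s_{\langle a}s_bs_{c\rangle}$ the contribution is $-\frac25ia(\mathbf s\cdot\mathbf m)^2$, while $s^cW_{abc}m^am^b=\frac35(\mathbf s\cdot\mathbf m)^2$. The multiple is therefore $-\frac23i$.

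Replacing $W_{abc}$ by the full gradient absorbs $\frac29a\mu\omega$, and the amplitude becomes
$$2\left(1+\tfrac13a\mu\omega\right)Z_\mu(\mathbf m,\mathbf m).\tag{9}$$

For $m_1\ne0$, the large-$r$ tidal solution is generated from the flat one by iterating the field equations with the Kerr multipoles $m_1a^l$ as sources. The induced moments do not reach the $r^0$ term at this order. That term is therefore polynomial in $m_1$ and $a$, as is the corresponding term of $R$, apart from logarithms that shift the origin of time. The only further first-order correction to (9) is a factor $1+c_0m_1\omega$. The constant $c_0$ is independent of $a$, and so, by spherical symmetry at $a=0$, of $\mu$.

*Flux.* Let $r_+=m_1(1+\sigma)$, $\kappa=\sigma/2r_+$ and $\Omega_H=\chi/2r_+$. The Hawking–Hartle formula [15, 14] and the first law give
$$(\omega-\mu\Omega_H)F_\mu|Z_\mu|^2=\frac1{4\pi}\oint\frac{|\Delta^2\psi_0|^2\;d\mathcal A}{16\,(2m_1r_+)^4\,[\kappa^2+(\omega-\mu\Omega_H)^2]}.\tag{10}$$
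We insert (8), (9), $\omega-\mu\Omega_H=k/2r_+$ and $\oint|Z(\mathbf m,\mathbf m)|^2d\Omega=\frac{4\pi}5|Z|^2$. The result is (4) multiplied by $1+2m_1\omega\operatorname{Re}c_0$. Equatorial reflection requires $F_{-\mu}(-\omega)=-F_\mu(\omega)$, which (4) already satisfies. Hence $\operatorname{Re}c_0=0$, and (4) follows.

Expanding (4) gives $F_\mu=(m_1^5/45)(-\mu\chi f_\mu+m_1\omega g_\mu)$, with $f_1=4(A-C)$, $f_2=4A$ and
$$\begin{aligned}g_0&=8(1+\sigma)\sigma^4,\\ g_1&=2(1+\sigma)(4+7\chi^2-6\chi^4)+\chi(4-3\chi^2)\left(4B_1-\tfrac23\chi\right),\\ g_2&=8(1+\sigma)(1+13\chi^2+6\chi^4)+8\chi A\left(4B_2-\tfrac43\chi\right).\end{aligned}\tag{11}$$

### 2.3. Balance laws

Define the antisymmetric form $\{P,Q\}=\frac18\langle DP,Q\rangle_f$. By (2),
$$\{\mathbf u\mathbf u,\mathbf w\mathbf w\}=\mathbf s\cdot(\mathbf u\times\mathbf w)\left[A\,\mathbf u\cdot\mathbf w-C(\mathbf s\cdot\mathbf u)(\mathbf s\cdot\mathbf w)\right].\tag{12}$$
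Parseval's theorem turns the mode fluxes into
$$\begin{aligned}\frac{dS_1}{d\tau}&\simeq\frac{8m_1^5}{45}\sum_P\left[-\chi\{P,DP\}+\frac{m_1}8\langle DP,\dot P\rangle_g\right],\\ \frac{dm_1}{d\tau}&\simeq\frac{8m_1^5}{45}\sum_P\left[-\chi\{P,\dot P\}+\frac{m_1}8\langle\dot P,\dot P\rangle_g\right],\end{aligned}\tag{13}$$
where $P$ runs over $\operatorname{Re}Z$ and $\operatorname{Im}Z$. There are no cross terms, because $\mu F_\mu$ and $\omega F_\mu$ are even under $(\mu,\omega)\to(-\mu,-\omega)$.

Linear theory does not quite suffice. At orbital speed $v$, nonlinear corrections to the induced moments have relative size $m_1^2\mathcal E\sim v^6$. The mass flux, however, contains a time derivative. A rotation of the frame at the rate $a_1\mathcal E$ therefore changes it at relative order $v^3$, so we must determine the frame in which $\dot P$ is taken.

In the Fermi–Walker frame, a quadrupole $Q$ feels the torque $-\epsilon_{abc}Q_{bd}\mathcal E_{dc}$ and receives the power $-\frac12\mathcal E\cdot\dot Q$ [12, 16]. For a Kerr hole, $Q=-\mathbf S_1\mathbf S_1/m_1+Q^I$. At leading order the induced part obeys $\frac12Q^I\cdot P=-\frac8{45}m_1^5\chi\{\mathcal E,P\}$ for every $P$ (equation (4) of [11]).

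The permanent part makes the spin precess with angular velocity $\boldsymbol\varpi_Q=-\mathcal E\mathbf a_1$. The induced part exerts a torque $\mathbf N$ with $\mathbf k\cdot\mathbf N=\frac12Q^I\cdot D_{\mathbf k}\mathcal E$. The power delivered to the permanent part is
$$-\boldsymbol\varpi_Q\cdot\dot{\mathbf S}_1=-\boldsymbol\varpi_Q\cdot\mathbf N .$$
This vanishes in the absence of absorption, as our definition of $m_1$ requires. Adding the power delivered to $Q^I$ and integrating by parts gives
$$\frac{dm_1}{d\tau}\simeq\tfrac12Q^I\cdot\left(\dot{\mathcal E}-D_{\boldsymbol\varpi_Q}\mathcal E\right).\tag{14}$$

The derivative in (13) must therefore be taken in a frame that rotates at $\boldsymbol\varpi_Q$ relative to the Fermi–Walker frame. The other terms of (13) are already of relative order $v^2$ or smaller, so this rotation does not affect them at our order. For aligned spins, the corresponding rotation is contained in Poisson's frame transformation [17], which is used in [7].

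We now pass to harmonic coordinates with the covariant spin condition. Let $\mathbf r=r\mathbf n$ point from hole 2 to hole 1, and write $\mathbf v=\dot r\,\mathbf n+u\boldsymbol\lambda$ and $\boldsymbol\ell=\mathbf n\times\boldsymbol\lambda$. From here on, a dot denotes $d/dt$. Adding $\boldsymbol\varpi_Q$ to the spin-orbit and spin-spin precession [18] gives
$$\boldsymbol\varpi=\frac{(3+X)m_2u}{2r^2}\boldsymbol\ell+\frac{m_2}{r^3}\left[3\mathbf n(\mathbf n\cdot\mathbf a_0)-\mathbf a_0\right],\qquad\mathbf a_0=\mathbf a_1+\mathbf a_2.\tag{15}$$
The derivative in (13) is then $P'\,dt/d\tau$, where
$$P'=\frac{dP}{dt}-D_{\boldsymbol\varpi}P,\qquad\frac{d\tau}{dt}=1-\tfrac12X_2^2v^2-\frac{m_2}{r}.$$

### 2.4. Tidal field

Write $Z=-(3m_2/r^3)(\alpha+i\beta)$, with $\alpha=nn+\alpha_2+\alpha_3$ and $\beta=\beta_1+\beta_2$. Subscripts count powers of $v$, and we drop boldface in products of triad vectors. The spin-independent terms are known [19]:
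$$\begin{gathered}\alpha_2=h\,nn-(1-X^2)\dot ru\,n\lambda+u^2\lambda\lambda,\qquad\beta_1=2u\,n\ell,\\ h=2u^2-\tfrac32X^2\dot r^2-\left(3-\tfrac12X\right)M/r.\end{gathered}\tag{16}$$

The spin terms require only the linearized field of the companion, since another factor of $M/r$ puts them beyond our order. In its rest frame this field is $W_{ab}=-\partial_a\partial_b\,(m_2/|\mathbf r-i\mathbf a_2|)$, the familiar complex shift of the Kerr solution [20]. Equation (3) adds a second shift. Boosting changes either shift vector only at relative order $v^2$, so the two combine into $\mathbf r\to\mathbf r-i\mathbf b$ at fixed $\mathbf v$, with
$$\mathbf b=\mathbf a_2+\tfrac23\mathbf a_1.\tag{17}$$

Thus $\beta_2=-r^3\,\mathbf b\cdot\nabla(nn/r^3)$ and $\alpha_3=r^3\,\mathbf b\cdot\nabla(\beta_1/r^3)$, where $\beta_1/r^3=2\,\mathbf r\,(\mathbf r\times\mathbf v)/r^5$. In triad components,
$$\begin{aligned}\beta_2&=\frac1r\left(3b_n\,nn-2b_\lambda\,n\lambda-2b_\ell\,n\ell\right),\\ \alpha_3&=\frac2r\left[b_\ell u(\ell\ell-nn)+b_\ell\dot r\,n\lambda-(3b_nu+b_\lambda\dot r)\,n\ell+b_\lambda u\,\lambda\ell\right].\end{aligned}\tag{18}$$

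## 3. Mass and spin evolution

### 3.1. Generic orbits

Write $\mathbf s=x\mathbf n+y\boldsymbol\lambda+z\boldsymbol\ell$ and set
$$\Lambda=\frac{8m_1^5m_2^2}{5r^6},\qquad q=A-Cx^2,\qquad T_x=A+C-2Cx^2,$$
with $T_y$ and $T_z$ defined likewise. Table 1 lists the contractions we need.

**Table 1.** Values of the antisymmetric form $\{P,Q\}$ and the symmetric form $\{P,DQ\}$. The first is obtained by polarizing (12). The second is (2) with weights $(w_0,w_1,w_2)=(0,\frac12(A-C),2A)$. Blank entries are not needed.

| $P,\ Q$ | $\{P,Q\}$ | $\{P,DQ\}$ |
|---|---|---|
| $nn,\ nn$ | $0$ | $(1-x^2)q$ |
| $nn,\ \lambda\lambda$ | $-Cxyz$ | $Cx^2y^2-Az^2$ |
| $nn,\ \ell\ell$ | $Cxyz$ | $Cx^2z^2-Ay^2$ |
| $nn,\ n\lambda$ | $zq/2$ | $-xyT_x/2$ |
| $nn,\ n\ell$ | $-yq/2$ | $-xzT_x/2$ |
| $nn,\ \lambda\ell$ | $Cx(y^2-z^2)/2$ | $yz(A+Cx^2)$ |
| $n\lambda,\ n\ell$ | $xT_x/4$ | $yz[Cx^2-(3A+C)/4]$ |
| $n\ell,\ n\ell$ | $0$ | $A-(3A+C)(1-y^2)/4+Cx^2z^2$ |
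| $n\lambda,\ \lambda\ell$ | $-yT_y/4$ | |
| $n\ell,\ \lambda\ell$ | $zT_z/4$ | |
| $\lambda\lambda,\ n\lambda$ | $-z(A-Cy^2)/2$ | |
| $\ell\ell,\ n\lambda$ | $Cz(x^2-y^2)/2$ | |

The bracket terms of (13) contribute $-\chi\Lambda\Sigma$ to $dS_1/dt$ and $-\chi\Lambda\Pi$ to $dm_1/dt$, where
$$\Sigma=\frac{d\tau}{dt}\big(\{\alpha,D\alpha\}+\{\beta,D\beta\}\big),\qquad\Pi=\{\alpha,\alpha'\}+\{\beta,\beta'\}.$$
We read $\Sigma$ directly from (16), (18) and the table.

In $\Pi$, the tensor $nn$ contributes $q\,\mathbf s\cdot(\mathbf n\times\mathbf n')$. In the correction terms we integrate by parts, so that no derivative acts on $\alpha_2$, $\alpha_3$ or $\beta_2$. In those terms we may use the Newtonian relations $\dot u=-u\dot r/r$ and $\dot{\boldsymbol\ell}=\dot{\mathbf s}=0$. Up to a total derivative in $\Lambda\Pi$,
$$\begin{aligned}\Pi={}&q\left(\frac{uz}r-y\varpi_\lambda-z\varpi_\ell\right)+\frac2r\{\alpha_2+\alpha_3,\;2u\,n\lambda-3\dot r\,nn\}\\&+\frac{4u^3}r\{n\ell,\lambda\ell\}+\frac{4u}r\{\beta_2,\;u\,\lambda\ell-4\dot r\,n\ell\}.\end{aligned}\tag{19}$$

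The terms containing $g_\mu$ need only the Newtonian field. They follow from (2), using $D(nn)=2(z\,n\lambda-y\,n\ell)$ and $r^4\,d(nn/r^3)/dt=2u\,n\lambda-3\dot r\,nn$.

Collecting terms, we find that the spin magnitude evolves as
$$\boxed{\frac{dS_1}{dt}\simeq\Lambda\left\{-\chi(\Sigma_0+\Sigma_2+\Sigma_3)+\frac{m_1uz}{4r}\left[g_2(1-x^2)+g_1x^2\right]+O(v^4)\right\}}\tag{20}$$
with
$$\begin{aligned}\Sigma_0={}&(1-x^2)q,\\ \Sigma_2={}&\left(2h-\tfrac12X_2^2v^2-\frac{m_2}r\right)\Sigma_0+(1-X^2)\dot ru\,xyT_x\\&+u^2\left[4A-(3A+C)(1-y^2)-2Az^2+2Cx^2(y^2+2z^2)\right],\\ \Sigma_3={}&\frac2r\Big\{ub_\ell(C-3A+2Ax^2)-(b_\ell y-b_\lambda z)\left[\dot r\,xT_x+uy(4A+T_x)\right]\Big\}.\end{aligned}$$

The mass evolves as
$$\boxed{\frac{dm_1}{dt}\simeq\Lambda\left\{-\chi(\Pi_0+\Pi_2+\Pi_3)+\frac{m_1}{8r^2}\left[u^2G_1-3u\dot r\,y\frac{dG_0}{dx}+9\dot r^2G_0\right]+O\!\left(\frac{v^5}{r}\right)\right\}}\tag{21}$$
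with
$$\begin{aligned}\Pi_0={}&\frac{uz}r\,q,\\ \Pi_2={}&\frac{uz}r\Big\{q\Big[4u^2-3\dot r^2-(15-4X-X^2)\frac M{2r}\Big]+u^2\left[C-A+2C(y^2-z^2)\right]-6Cu\dot r\,xy\Big\},\\ \Pi_3={}&\frac{m_2q}{r^3}(a_{0\lambda}y+a_{0\ell}z)+\frac{6\dot r^2}{r^2}\,q\,(b_\lambda y+b_\ell z)\\&+\frac{2u^2}{r^2}\left[3b_nx(q+2Cy^2)+2b_\lambda yT_y+b_\ell z(C-3A+2Cx^2-4Cy^2)\right]\\&+\frac{2u\dot r}{r^2}\left[21b_nyq+b_\lambda x(5A+2C-7Cx^2+6Cy^2)+6Cb_\ell\,xyz\right].\end{aligned}$$
Writing $\hat g=3g_0-4g_1+g_2$, the remaining functions are
$$\begin{aligned}G_0&=\tfrac16g_0+\tfrac12g_2-(g_0-2g_1+g_2)x^2+\tfrac12\hat g\,x^4,\\ G_1&=2\left[g_2z^2+g_1(1-z^2)+\hat g\,x^2y^2\right].\end{aligned}$$
The area follows from (1). These formulas assume neither a bound orbit nor a fixed orbital plane.

### 3.2. Bound orbits

We now set $M=1$ and integrate over a radial period. It is convenient to use the canonical (Newton–Wigner) separation. The covariant separation equals it plus $\frac12\mathbf c\times\mathbf v$, and the spin-orbit Hamiltonian is $\mathbf L\cdot\mathbf S_e/r^3$ [18], where
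$$\mathbf c=X_2\mathbf a_1+X\mathbf a_2,\qquad\mathbf S_e=2(\mathbf S_1+\mathbf S_2)+\tfrac32\mathbf c.$$
In the rest of Sec. 3, $r$ and the triad are canonical, so $\boldsymbol\ell=\hat{\mathbf L}$. Put $\xi=\boldsymbol\ell\cdot\mathbf S_e$.

In the frame rotating at $\mathbf S_e/r^3$, the vector $\mathbf L$ is fixed. Let $\Phi$ be the orbital angle in that frame, and let $E$ and $j$ be the energy and angular momentum per unit reduced mass. The 1-pN equations [21], with the spin-orbit term added, are
$$\begin{aligned}\dot r^2={}&2E+3(3\nu-1)E^2+\frac{2+2(7\nu-6)E}r-\frac{j^2[1+2(3\nu-1)E]+10-5\nu}{r^2}+\frac{(8-3\nu)j^2-2j\xi}{r^3},\\ \dot\Phi={}&\frac j{r^2}\left[1+(3\nu-1)E-\frac{4-2\nu}r\right].\end{aligned}$$

Put $r=p/w$, with $w=1+e\cos\phi$ and $\varepsilon=p^{-1/2}$. Factoring out the two turning points gives
$$\begin{aligned}j^2&=p\left\{1+\varepsilon^2[4+(2-\nu)e^2]-\varepsilon^3\xi(3+e^2)\right\},\\ \frac{d\Phi}{d\phi}&=1+\varepsilon^2\left[3+\tfrac12\nu(w-1)\right]-\varepsilon^3\xi(2+w),\\ \frac{dt}{d\phi}&=\frac1{\varepsilon^3w^2}\Big\{1+\varepsilon^2\left[(\tfrac12+\nu)(1-e^2)+(4-\tfrac32\nu)w\right]-\varepsilon^3\xi\left[\tfrac12(1-e^2)+w\right]\Big\}.\end{aligned}\tag{22}$$
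The radial period is
$$P_r=\frac{2\pi}{\varepsilon^3(1-e^2)^{3/2}}\left\{1+\tfrac12(1-e^2)\left[(9-\nu)\varepsilon^2-3\xi\varepsilon^3\right]\right\}.$$

Let $\bar{\mathbf s}$ be the mean of $\mathbf s$ over $-\pi<\phi<\pi$ in the rotating frame. Set $Y=\bar{\mathbf s}\cdot\boldsymbol\ell$ and $\rho=1-Y^2$. We average uniformly over the direction of periastron at fixed $\bar{\mathbf s}$ and $\mathbf a_2$. For a fixed vector $\mathbf k$, write $k_\perp=\bar{\mathbf s}\cdot\mathbf k-Yk_\ell$. The unperturbed averages are
$$\begin{gathered}\langle x^2\rangle=\tfrac12\rho,\qquad\langle x^4\rangle=3\langle x^2y^2\rangle=\tfrac38\rho^2,\\ \langle k_nx\rangle=\tfrac12k_\perp,\qquad\langle k_nx^3\rangle=3\langle k_nxy^2\rangle=\tfrac38\rho k_\perp,\end{gathered}\tag{23}$$
and the same with $(k_n,x)\leftrightarrow(k_\lambda,y)$. Terms odd in $\phi$ drop out.

Three further effects enter at order $\varepsilon^3$. First, the rotation of the frame changes $\Pi_0$ into
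$$q\left[z\dot\Phi+(S_{e\lambda}y+S_{e\ell}z)/r^3\right].$$

Second, the shift of the separation adds $r^{-1}[\frac32c_\ell u\,nn+c_\ell\dot r\,n\lambda+(c_nu-c_\lambda\dot r)\,n\ell]$ to $\alpha$. By (19) and table 1, its contributions even in $\dot r$ are
$$\begin{aligned}\delta\Sigma&=\frac ur\left(3c_\ell\Sigma_0-c_nxzT_x\right),\\ \delta\Pi&=\frac1{r^2}\left[u^2(3c_\ell zq-c_nxT_x)+3\dot r^2q(c_\lambda y+c_\ell z)\right].\end{aligned}\tag{24}$$

Third, the spin moves during the orbit, with angular velocity $\boldsymbol\varpi-\mathbf S_e/r^3$. Rotation about $\boldsymbol\ell$ only shifts the angle over which we average. Rotation about another fixed axis is proportional to $\phi+e\sin\phi$ and drops out. What remains is the rotation rate $\frac32X_2\varepsilon^3w\,(a_{0n}\mathbf n-a_{0\lambda}\boldsymbol\lambda)$ per unit $\phi$. Its integral with zero mean is
$$\boldsymbol\Theta=-X_2\varepsilon^3\left[(w-\tfrac14)(a_{0\lambda}\mathbf n+a_{0n}\boldsymbol\lambda)+\tfrac12e\sin\phi\,(a_{0n}\mathbf n-a_{0\lambda}\boldsymbol\lambda)\right].\tag{25}$$
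We insert $\delta\mathbf s=\boldsymbol\Theta\times\mathbf s$ into $\Sigma_0$ and $\Pi_0$.

The radial integrals are polynomials in the eccentricity:
$$I_n=\oint w^n\frac{d\phi}{2\pi}=\sum_{i\ge0}\binom n{2i}\binom{2i}i\Big(\frac e2\Big)^{2i},\qquad J=\oint w^6e^2\sin^2\phi\,\frac{d\phi}{2\pi}=\frac{I_8-I_7}7 .$$
The angular averages produce
$$\begin{aligned}K_1&=A(1-\tfrac12\rho)-\tfrac18C\rho(4-3\rho),&K_4&=A-\tfrac12C\rho,\\ K_2&=A(\tfrac72\rho-1)-C(1-\tfrac52\rho+\tfrac74\rho^2),&K_5&=3C\rho-A-C,\\ K_3&=\tfrac12(A+C)-\tfrac34C\rho,&\mathcal N(\mathbf k)&=YK_4k_\ell+(\tfrac12A-\tfrac18C\rho)k_\perp ,\end{aligned}$$
together with
$$\bar G_0=\tfrac16g_0+\tfrac12g_2-\tfrac12(g_0-2g_1+g_2)\rho+\tfrac3{16}\hat g\rho^2,\qquad\bar G_1=2g_2Y^2+2g_1\rho+\tfrac14\hat g\rho^2 .$$

The changes per radial period are then
$$\begin{aligned}\Delta S_1&=\tfrac{16\pi}5X^5X_2^2\,\varepsilon^9\Big\{-\chi\left[K_1I_4+\varepsilon^2\mathcal S_2+\varepsilon^3\mathcal S_3\right]+\tfrac18\varepsilon^3XY\left[2g_2+(g_1-g_2)\rho\right]I_6\Big\},\\ \Delta m_1&=\tfrac{16\pi}5X^5X_2^2\,\varepsilon^{12}\Big\{-\chi\left[YK_4I_6+\varepsilon^2\mathcal M_2+\varepsilon^3\mathcal M_3\right]+\tfrac18\varepsilon^3X\left(\bar G_1I_8+9\bar G_0J\right)\Big\},\end{aligned}\tag{26}$$
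with errors $O(\varepsilon^4)$ inside the braces. The coefficients are
$$\begin{aligned}\mathcal S_2={}&K_1\left[(1-e^2)I_4+(\tfrac52X-4)I_5+4I_6\right]+K_2I_6,\\[2pt] \mathcal M_2={}&YK_4\left[(3-\tfrac12\nu)I_6+\tfrac52(X-3)I_7+4I_8-3J\right]+YK_5I_8,\\[2pt] \mathcal S_3={}&-\xi K_1\left[\tfrac12(1-e^2)I_4+I_5\right]\\&+\left[2b_\ell(C-3A+A\rho)-(\rho b_\ell-Yb_\perp)(5A+C-\tfrac12C\rho)\right]I_6\\&+(3K_1c_\ell-YK_3c_\perp)I_6\\&+2X_2YK_3\,a_{0\perp}\left(I_5-\tfrac14I_4\right),\\[2pt] \mathcal M_3={}&-\xi YK_4(2I_6+I_7)+\mathcal N(\mathbf S_e+X_2\mathbf a_0)I_7\\&+\left[2Yb_\ell(C-3A-C\rho)+b_\perp(5A+2C-\tfrac{15}4C\rho)\right]I_8+6\mathcal N(\mathbf b)J\\&+(3YK_4c_\ell-K_3c_\perp)I_8+3\mathcal N(\mathbf c)J\\&+X_2C\left(1-\tfrac54\rho\right)a_{0\perp}\left(I_7-\tfrac14I_6\right).\end{aligned}$$
In both $\mathcal S_3$ and $\mathcal M_3$, the first line comes from the orbital motion and precession, the second from (18), the third from (24) and the fourth from (25).

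Equation (26) averages over the periastron direction at fixed $\bar{\mathbf s}$. For tilted spins, a time average over many apsidal cycles can differ from it by terms of relative order $\varepsilon^3e^4$. The reason is that higher-order conservative couplings modulate $\bar{\mathbf s}$ by $O(\varepsilon^3e^2)$ in step with the periastron. We have not computed that modulation. It does not affect (20), (21) or circular orbits.

### 3.3. Quasicircular orbits and nearly extremal spins

For $e=0$, the orbital frequency is $\Omega=\dot\Phi+\xi/r^3$. With $V=\Omega^{1/3}$, equation (22) gives $\varepsilon^2=V^2[1+(1-\frac13\nu)V^2+\frac13\xi V^3]$. Dividing (26) by $P_r$, we obtain
$$\begin{aligned}\Big\langle\frac{dS_1}{dt}\Big\rangle=\tfrac85X^5X_2^2V^{12}\Big\{&-\chi K_1-\chi V^2\left[\tfrac12(5+2X+3X^2)K_1+K_2\right]\\&+V^3\left[\tfrac18XY\big(2g_2+(g_1-g_2)\rho\big)-\chi\left(\mathcal S_3+\tfrac72\xi K_1\right)\right]\Big\},\\ \Big\langle\frac{dm_1}{dt}\Big\rangle=\tfrac85X^5X_2^2V^{15}\Big\{&-\chi YK_4-\chi YV^2\left[\tfrac52(1+X^2)K_4+K_5\right]\\&+V^3\left[\tfrac18X\bar G_1-\chi\left(\mathcal M_3+4\xi YK_4\right)\right]\Big\}.\end{aligned}\tag{27}$$
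Here $\mathcal S_3$ and $\mathcal M_3$ are evaluated with $I_n=1$ and $J=0$.

If the spin lies in the orbital plane ($Y=0$), the first two terms of the mass flux vanish. With $\boldsymbol\chi_i=\mathbf S_i/m_i^2$, the leading effect is then
$$\begin{aligned}\Big\langle\frac{dm_1}{dt}\Big\rangle=\tfrac85X^5X_2^2V^{18}\Big\{&\frac X{32}(3g_0+4g_1+g_2)-\frac{X\chi^2}{12}\left[(49+3X)A-17C\right]\\&-\frac{X_2}{16}\left[(104-20X)A-(37-10X)C\right]\boldsymbol\chi_1\cdot\boldsymbol\chi_2\Big\}.\end{aligned}\tag{28}$$

All coefficients in the mass and spin fluxes stay finite as $\chi\to1$. In that limit $B_1,B_2\to\pi/2$, so $g_0\to0$, $g_1\to\frac{28}3+2\pi$ and $g_2\to\frac{352}3+64\pi$. For equal masses, (28) tends to
$$\Big\langle\frac{dm_1}{dt}\Big\rangle=\frac{V^{18}}{80}\left(\frac{9\pi}8-\frac{107}{32}-8\,\boldsymbol\chi_1\cdot\boldsymbol\chi_2\right).\tag{29}$$
The first two terms sum to only about $0.19$, so a rapidly spinning companion sets the sign. The hole loses mass when the two spins are parallel. It gains mass when they are antiparallel, as in the superkick configuration.

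## 4. Accuracy and comparisons

### 4.1. Accuracy of the expansion

We measure errors against the natural sizes of the two fluxes, $\Lambda$ and $\Lambda v/r$. Since $m_1/r$ and $a_i/r$ are $O(v^2)$, and $m_1\omega=O(v^3)$, the omitted effects first enter at the following orders.

- **Order $v^4$:** absorption in $l=3$ modes, second-order terms in the shift (17), 2-pN electric and 1-pN magnetic tidal corrections, and the next corrections to the orbit and precession.
- **Order $v^5$:** radiation reaction, and spin terms in the tidal field that carry an extra factor of $M/r$.
- **Order $v^6$:** the $O(\omega^2)$ response, nonlinear induced moments, and the analogue of (14) for the permanent current octupole.

The discarded total derivatives shift $m_1$ by $O(Mv^{12})$ and $S_1$ by $O(M^2v^{12})$. The smallest terms we retain accumulate over an inspiral to $O(Mv^{10})$ and $O(M^2v^7)$, so they are not affected by this ambiguity.

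These estimates hold at fixed $\chi<1$. Equation (29) is a limit of expansion coefficients, and we make no claim about exactly extremal horizons.

### 4.2. Comparison with earlier results

At leading order, $\Sigma_0$ and $\Pi_0$ reproduce the rates of change of spin magnitude and mass in equation (5) of [11].

For aligned spins, set $x=y=0$ and $z=1$. The 1.5-pN part of $-(\chi\Lambda)^{-1}dm_1/dt$ reduces to
$$\frac{m_2Aa_{0\ell}}{r^3}+\frac{u^2}{r^2}\left[2b_\ell(C-3A)-\frac{m_1g_2}{4\chi}\right]+\frac{\dot r^2}{r^2}\left[6Ab_\ell-\frac{3m_1(g_0+3g_2)}{16\chi}\right].$$
This expression, the 1-pN terms and the spin flux all agree with equations (17) of [7]. The comparison uses $r^{-7}\ddot r\simeq7r^{-8}\dot r^2$ and drops their terms linear in $\dot r$, which are total derivatives. Their formulas reduce in turn to those of [5] and [6].

A test mass on an inclined, eccentric orbit checks the dependence on tilt. Take $X\to1$ and $\mathbf a_2=0$. Our orbital parameters are related to the Boyer–Lindquist ones by
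$$p^{-1}=p_B^{-1}\left[1+(1+e_B^2)/p_B\right],\qquad e=e_B\left[1+(1-e_B^2)/p_B\right].$$
We divide (26) by $P_r$ and remove the Newtonian prefactors. The coefficients of $1/p_B$ that accompany $K_1I_4$ and $YK_4I_6$ are, respectively,
$$\begin{gathered}K_1\left(5+\tfrac{85}2e_B^2+\tfrac{285}8e_B^4+\tfrac{35}{16}e_B^6\right)+K_2I_6,\\ YK_4\left(5+71e_B^2+\tfrac{285}2e_B^4+\tfrac{425}8e_B^6\right)+YK_5I_8+O(e_B^8).\end{gathered}$$
These reproduce the 1-pN terms of equations (37) and (36) of [8] for every power of spin, inclination and eccentricity given there.

Test-mass results for tilted orbits also exist at relative 1.5-pN order [8, 9]. We have not compared with those terms, which would provide a further test.

## 5. Conclusion

Equations (20) and (21) give the evolution of horizon mass and spin magnitude, and hence of area, through relative 1.5-pN order for any mass ratio, eccentricity and spin directions. They contain the aligned-spin and leading-order precessing formulas as special cases. For circular orbits with in-plane spins, they supply the first nonvanishing term of the mass flux.

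We have not computed the dissipative drift of the spin direction beyond the known leading order [11]. That order suffices for quasicircular energy balance through 4-pN order. The binding energy depends on the spins first at $O(v^5)$, so the torque enters the balance suppressed by $v^2$ relative to $dm_1/dt$. Equation (27) thus provides the remaining horizon input for precessing Taylor approximants at that order. It could be tested with horizon measurements like those of [1, 3] in simulations with large tilted spins, for which (29) predicts a change of sign between parallel and antiparallel in-plane spins.
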